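\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}
\title{An elementary proof of the algebraic independence of multipliers
in the space of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Gorbovickis says that, for rational maps of degree $n\ge2$, any
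$2n-2$ distinct periodic orbits have algebraically independent multipliers,
provided at most $n$ of the orbits are fixed points. We give a short proof that
works with linear maps perturbed by $n-1$ poles of small residue. Its only
ingredients are the implicit function theorem, the Riemann extension theorem and
the holomorphic index formula. In particular, it does not use the irreducibility
theorems for periodic points of polynomials on which the earlier proofs rest.
\end{abstract}

\section{Introduction}

Write $\Rat_n$ for the variety of rational maps of degree $n\ge2$. Multipliers
of periodic orbits are invariant under conjugation, so they are natural
candidates for coordinates on the $(2n-2)$-dimensional moduli space
$M_n=\Rat_n/\PSL_2(\bbC)$. Milnor~\cite{Milnor_M2} described $M_2$ by means of
the fixed point multipliers, and a theorem of McMullen~\cite{McMullen} implies
that in every degree some $2n-2$ multipliers are algebraically independent. Not
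every choice works. If a map has $n+1$ distinct fixed points, then their
multipliers $\mu_0,\dots,\mu_n$ obey the holomorphic index formula
\cite[Section~12]{Milnor}
\begin{equation}\label{index}
\sum_{i=0}^n\frac1{1-\mu_i}=1.
\end{equation}
Gorbovickis showed that there is no other obstruction.

Throughout, periods are minimal periods. A periodic orbit of $f$ is
\emph{non-multiple} if its multiplier is not $1$. Such an orbit persists under
perturbation of $f$, and its multiplier is a branch of an algebraic function
on~$\Rat_n$.

\begin{theorem}[Gorbovickis \cite{G15,G26}]\label{main}
Let $n\ge2$. Choose $2n-2$ distinct non-multiple periodic orbits of a map
$f\in\Rat_n$, at most $n$ of them fixed points. Then their multipliers, as
holomorphic functions on a neighborhood of $f$ in $\Rat_n$, are algebraically
independent over $\bbC$.
\end{theorem}

\begin{remark}
This statement contains both main theorems of~\cite{G15}. The first is the case
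$n=2$. The second concerns $n\ge3$ and has an additional hypothesis on the
periods, which was removed in~\cite{G26}.
\end{remark}

We recall the consequence for hyperbolic components drawn in those papers.

\begin{corollary}
For any collection of orbits as in Theorem~\ref{main}, some hyperbolic map of
degree $n$ has $2n-2$ attracting orbits with the same periods.
\end{corollary}
\begin{proof}
The multiplier vectors of all tuples of distinct orbits with these periods form
a constructible subset of $\bbC^{2n-2}$. It is Zariski dense by the theorem, so
it meets the open unit polydisk. A map with $2n-2$ attracting orbits is
hyperbolic, since each of them attracts a critical point.
\end{proof}

The proof in~\cite{G15} starts from the irreducibility of the space of maps with
marked orbits. This is deduced, through~\cite{G16}, from the description of the
monodromy of periodic points of $z^n+c$ (see \cite{Bousch,LS,Morton}). The case
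$n=2$ is then settled by matings and quasiconformal surgery, and the case
$n\ge3$ by a study of the Jacobian at $z^n$ and a count of periodic points. The
proof in~\cite{G26} uses the results of~\cite{G15}, and adds an induction on the
degree and a separate argument in degree four. The proof below uses none of
these results. It treats all degrees and periods within one family of maps.

\subsection{Outline of the proof}

A generic rational map is conjugate to a map
$\lambda z+\sum_{b=1}^{n-1}\eps_b/(z-p_b)$. When the residues $\eps_b$ are
small, its periodic orbits are labeled by words in the letters $0,\dots,n-1$
(Section~\ref{sec_space}). For each period $m\geq 2$ we single out the orbits
with labels $b\,0^{m-1}$ and $b\,(b+1)\,0^{m-2}$. The leading terms of their
multipliers show that these multipliers are independent
(Section~\ref{sec_comp}). In Section~\ref{sec_perm} we show that a small loop
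near a resonance $\lambda^qp_b=p_c$ erases nonzero letters from a word. The
reason is simply that the coordinate $\eps_b$ cannot be a product of two
holomorphic functions that vanish at the same point. Such loops carry any orbit
to one of the special orbits, and they transpose any two special orbits. The
theorem then follows from the exchange property of algebraic independence
(Section~\ref{sec_ind}).

Several ideas are borrowed. The use of nearly degenerate maps to prove
independence of multipliers comes from~\cite{G26}, where the inspiration is
credited to Huguin. That paper computes leading terms of multipliers of periods
one and two near a small pole, and treats the $2$-cycles in degree four by
degenerating to a M\"obius map with three holes. A related degeneration is used
by Zhang~\cite{Zhang}. Choosing the orbits one at a time goes back to
\cite{G16,G15}. The action of monodromy on symbolic labels appears in
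\cite{BDK,LS}, and the plan of moving every orbit to a standard one and then
finding a transposition follows~\cite{LS}. The role of roots of unity in
degenerations of quadratic maps is known from \cite{Milnor_M2,Epstein}. The main
contribution of this note is the local argument of Lemma~\ref{key}, which
replaces the global monodromy theorems.

\section{The space of maps with labeled periodic orbits}\label{sec_space}

Fix $n\ge2$ and an upper bound $N$ for the periods under consideration. The
indices $b,c,d$ always lie in $\{1,\dots,n-1\}$. Let $X\subset\bbC^{2n-1}$ be
the set of parameters
$\bfa=(\lambda,p_1,\dots,p_{n-1},\eps_1,\dots,\eps_{n-1})$ such that
$\lambda\ne0$ and the $p_b$ are distinct and nonzero. Put
$$
f_\bfa(z)=\lambda z+\sum_b\frac{\eps_b}{z-p_b}.
$$
For $k\le N$ consider the following system in the unknowns
$x=(x_j)_{j\in\bbZ/k\bbZ}$:
\begin{equation}\label{system}
(x_{j+1}-\lambda x_j)\prod_b(x_j-p_b)=\sum_b\eps_b\prod_{c\ne b}(x_j-p_c),
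\qquad j\in\bbZ/k\bbZ.
\end{equation}
Where $x_j\neq p_c$ for all $c\ne b$, the $j$-th equation can be written as
\begin{equation}\label{product}
(x_j-p_b)\,h_j=\eps_b,\qquad\text{with}\quad
h_j=x_{j+1}-\lambda x_j-\sum_{c\ne b}\frac{\eps_c}{x_j-p_c}.
\end{equation}

If no $\eps_b$ vanishes, then $f_\bfa$ has degree $n$, the point $\infty$ is
fixed with multiplier $1/\lambda$, and (\ref{system}) says that
$x_{j+1}=f_\bfa(x_j)$. So the solutions correspond to the finite fixed points of
$f_\bfa^{\circ k}$, and there are at most $n^k$ of them. Let $U\subset X$ be the
Zariski open set where no $\eps_b$ vanishes and there are $n^k$ distinct
solutions for every $k\le N$. Solutions continue analytically along all paths
in~$U$.

On $X_0=\{\eps_1=\dots=\eps_{n-1}=0\}\subset X$, the $j$-th equation says that
one of the $n$ factors
$$
L_{j,0}=x_{j+1}-\lambda x_j,\qquad L_{j,b}=x_j-p_b
$$
vanishes. A \emph{word} $w=(w_j)_{j\in\bbZ/k\bbZ}$ in the letters $0,\dots,n-1$,
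always read periodically, selects the factors $L_{j,w_j}$. These have a common
zero $x^w=x^w(\bfa)$, given by
\begin{equation}\label{explicit}
x^w_j=p_{w_j}\ \text{ if }w_j\ne0,\qquad
x^w_j=x^w_{j+1}/\lambda\ \text{ if }w_j=0,
\end{equation}
and by $x^w=0$ for the word $0^k$. It is their only common zero unless $w=0^k$
and $\lambda^k=1$.

\begin{definition}
Let $\bfa\in X_0$. A \emph{resonance} of $\bfa$ is a triple $(b,q,c)$ with
$1\le q\le N$ and $\lambda^qp_b=p_c$. A position $j$ of a word $w$ is
\emph{resonant} if two factors of the $j$-th equation vanish at $x^w$, that is,
if $x^w_j=p_b$ and $x^w_{j+1}=\lambda p_b$ for some~$b$.
\end{definition}

By (\ref{explicit}), the position $j$ is resonant exactly when, for some
resonance $(b,q,c)$,
\begin{equation}\label{pattern}
w_j\in\{0,b\}\qquad\text{and}\qquad w_{j+1}\dots w_{j+q}=0^{q-1}c.
\end{equation}

Let $Z\subset X_0$ be the connected open set of parameters with no resonances.
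On $Z$ we have $\lambda^k\ne1$, and only the selected factors vanish at $x^w$.
Hence the $n^k$ points $x^w$ are distinct solutions of (\ref{system}) with
nonzero Jacobian. By the implicit function theorem they extend to distinct
holomorphic solutions $x^w(\bfa)$ on a connected neighborhood $V$ of $Z$ in $X$.
(Take a union of small balls centered on $Z$. The local extensions agree,
because a nonempty intersection of two such balls is connected and meets $Z$.)
In particular $U$ is nonempty, and $U$ and $U\cap V$ are connected.

The labeling commutes with rotation of the indices. Thus, over $U\cap V$, the
finite orbits of period $m\le N$ correspond to the words of length $m$ that are
not proper powers, taken up to rotation. We call these classes of words,
together with the fixed point $\infty$, \emph{cycles}.

\subsection{The multiplier functions}

The multiplier $\mu(C)$ of a cycle $C$ is a holomorphic function on $U\cap V$. A
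set of cycles is \emph{independent} if these functions are algebraically
independent over~$\bbC$.

Continuation along a loop in $U$ based in $U\cap V$ permutes the words. Let $G$
be the group of these permutations; it does not depend on the base point. It
acts on cycles, preserves periods and fixes $\infty$. Polynomial relations
survive analytic continuation, so \emph{$G$ takes independent sets to
independent sets}.

Call a set of cycles \emph{admissible} if it has at most $2n-2$ elements,
contains at most $n$ fixed points, and contains $\infty$ whenever it contains a
fixed point.

\begin{proposition}\label{reduction}
To prove Theorem~\ref{main} for periods at most $N$, it suffices to show that
every admissible set is independent.
\end{proposition}
\begin{proof}
Suppose that the chosen multipliers satisfy a nontrivial polynomial relation
near $f$. It persists when $f$ is conjugated or slightly perturbed. Conjugate so
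that $\infty$ is fixed, and is one of the chosen orbits if these include a fixed
point. The denominator of $f$ now has degree less than $n$. After perturbing it
we may assume that it has $n-1$ simple roots and that
$f(z)=\lambda z+\beta+\sum_b\eps_b/(z-p_b)$ with $\lambda\ne0,1$. Conjugation by
a translation removes $\beta$, and one more perturbation gives $f=f_\bfa$ with
$\bfa\in U$. Continuing along a path in $U$ from $\bfa$ to $V$, we obtain an
admissible set that is not independent.
\end{proof}

\section{Computation of multipliers}\label{sec_comp}

Put $b^+=b+1$ for $b<n-1$, and $(n-1)^+=1$. For $2\le m\le N$ let $\mcS_m$ be
the set of cycles
$$
A_b=b\,0^{m-1},\qquad B_b=b\,b^+\,0^{m-2},\qquad 1\le b\le n-1.
$$
These are $2n-2$ distinct cycles of period $m$, except in two cases. For
$(n,m)=(2,2)$ we omit the word $B_1=11$, and for $(n,m)=(3,2)$ the cycles $B_1$
and $B_2$ coincide. In these two \emph{exceptional cases}, $\mcS_2$ has $2n-3$
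elements and consists of all cycles of period~$2$.

\begin{lemma}\label{rank}
(a) Any $n$ fixed points form an independent set.

(b) Outside the exceptional cases, $\mcS_m$ is independent.

(c) In the exceptional cases, $\mcS_2\cup\{\infty\}$ is independent.
\end{lemma}
\begin{proof}
We have $f_\bfa'(z)=\lambda-\sum_b\eps_b/(z-p_b)^2$. Let $x=x^w(\bfa)$. If
$w_j=0$, then $f_\bfa'(x_j)$ is holomorphic near $Z$ and equals $\lambda$ on
$Z$. If $w_j=b$, then by (\ref{product}) the function $\eps_bf_\bfa'(x_j)$ is
holomorphic near $Z$ and equals $-h_j^2=-(x_{j+1}-\lambda p_b)^2\ne0$ on $Z$.
Multiply along the cycle and use (\ref{explicit}). With $c=b^+$, we get on $Z$
\begin{align*}
\eps_b\,\mu(A_b)&=-\lambda^{1-m}(1-\lambda^m)^2p_b^2,\\
\eps_b\eps_c\,\mu(B_b)&=\lambda^{2-m}(p_c-\lambda p_b)^2(p_b-\lambda^{m-1}p_c)^2.
\end{align*}
The first formula also holds for $m=1$ and $A_b=b$. Hence the functions
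$$
u_b=\frac1{\mu(A_b)},\qquad v_b=\frac{\mu(B_b)}{\mu(A_b)\,\mu(A_{b^+})}
$$
are holomorphic near $Z$. At each point of $Z$, the differential $du_b$ is a
nonzero multiple of $d\eps_b$. On $Z$ we have $v_b=R(\lambda,t_b)$, where
$t_b=p_{b^+}/p_b$ and
$$
R(\lambda,t)=\frac{\lambda^m}{(1-\lambda^m)^4}
\Bigl(1+\lambda^m-\frac\lambda t-\lambda^{m-1}t\Bigr)^2.
$$
Since $R\neq0$ there, $\partial_tR$ vanishes only if $\lambda^{m-2}t^2=1$.
Recall that functions whose differentials are linearly independent at some point
are algebraically independent.

(a) Take $m=1$. The differentials $d\lambda,du_1,\dots,du_{n-1}$ are
independent, so the $n$ fixed points $\infty,1,\dots,n-1$ form an independent
set. By (\ref{index}), any $n$ of the $n+1$ fixed point multipliers generate the
same field.

(b) It is enough to find a point of $Z$ where the restrictions of the $v_b$ to
$Z$ have independent differentials. Then the $u_b$ and $v_b$ are algebraically
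independent, and they generate the same field as the multipliers of $\mcS_m$.
Take $p_b=\zeta^b$ with $\zeta=e^{2\pi i/(n-1)}$, and take $\lambda\ne0$ small.
This point lies in $Z$, and $t_b=\zeta$ for all $b$. So, on $Z$,
$$
dv_b=\alpha\,d\lambda+\beta\,dt_b
$$
with $\alpha,\beta$ not depending on $b$. Here $\alpha\ne0$ because
$R=\lambda^m+O(\lambda^{m+1})$, and $\beta\ne0$ because $m\ge3$ or
$\zeta^2\ne1$. Up to a scalar, the only linear relation among $d\lambda$ and the
$dt_b$ is $\sum_b dt_b=0$. Thus $\sum_b\kappa_b\,dv_b=0$ forces the $\kappa_b$
to be equal and to have sum zero, so they all vanish.

(c) For $n=2$, the functions $\lambda,u_1$ have independent differentials on
$Z$. For $n=3$, so do $\lambda,u_1,u_2,v_1$ at any point of $Z$ with
$t_1^2\ne1$.
\end{proof}

\section{Permutation of periodic orbits}\label{sec_perm}

\begin{lemma}\label{key}
For each $\bfa\in X_0$ there is a subgroup $G_\bfa\subset G$ with the following
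properties. Let $w$ be a word that has a nonzero letter at some position that is
not resonant at $\bfa$.

(a) If an element of $G_\bfa$ takes $w$ to $w'$, then $w'_j=w_j$ at all
non-resonant positions, and $w'_j\in\{w_j,0\}$ whenever $w_j\ne0$.

(b) If $w$ has a resonant position, then some element of $G_\bfa$ changes $w$.
\end{lemma}
\begin{proof}
Put $x^*=x^w(\bfa)$, and let $i$ be a non-resonant position with $w_i\ne0$. At
the parameter $\bfa$, every solution of (\ref{system}) close to $x^*$ has
$L_{i,w_i}=0$. It is therefore one of the finitely many points $x^{w'}(\bfa)$
with $w'_i\ne0$. So $x^*$ is an isolated solution, and we can choose a closed
ball $K$ around $x^*$ and an open ball $D\subset X$ around $\bfa$ such that:
\begin{itemize}
\item at the parameter $\bfa$, the only solution in $K$ is $x^*$;
\item for parameters in $D$, no solution lies on $\partial K$;
\item a factor that is nonzero at $(\bfa,x^*)$ has no zeros on $D\times K$.
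\end{itemize}
There are finitely many words of length at most $N$, so one ball $D$ serves for
all $w$ as in the statement. Choose $\bfa'\in D\cap Z$. Let $G_\bfa$ be given by
the loops in $D\cap U$ based at a point of $U$ close to $\bfa'$.

(a) A solution that moves continuously over a path in $D$ cannot leave $K$.
Follow $x^w$ from $\bfa$ to $\bfa'$ within $X_0$, then to the base point, around
the loop, and back to $\bfa'$. This shows that $x^{w'}(\bfa')\in K$. The factors
$L_{j,w'_j}$ vanish at $(\bfa',x^{w'}(\bfa'))$, so they also vanish at
$(\bfa,x^*)$. At a non-resonant position only $L_{j,w_j}$ vanishes there, and if
$w_j\neq0$ only $L_{j,w_j}$ and $L_{j,0}$ can.

(b) Suppose that $G_\bfa$ fixes $w$. Then $x^w$ continues to a single valued
holomorphic solution $x\colon D\cap U\to K$. By the Riemann extension theorem it
extends holomorphically to $D$. The value $x(\bfa)$ is a solution in $K$, so it
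equals $x^*$. Let $j$ be a resonant position, with $x_j^*=p_b$. Then
(\ref{product}) expresses the coordinate function $\eps_b$ near $\bfa$ as a
product of two holomorphic functions that both vanish at $\bfa$. This gives
$d\eps_b=0$ at $\bfa$, which is absurd.
\end{proof}

We apply the lemma at the following points $\bfa(b,q,c)\in X_0$.
\begin{itemize}
\item If $b\ne c$, take $\lambda$ and the $p_d$ with $d\ne c$ multiplicatively
independent, and put $p_c=\lambda^qp_b$. The only resonance is $(b,q,c)$.
\item If $b=c$, take $\lambda$ to be a primitive $q$-th root of unity and the
$p_d$ generic. The resonances are the triples $(d,q',d)$ with $q\mid q'$.
\end{itemize}

\begin{lemma}\label{move}
Every cycle of period $m\ge2$ is taken to one of the cycles $A_b$ by an element
of $G$.
\end{lemma}
\begin{proof}
Let $w$ represent the cycle and have at least two nonzero letters. It suffices
to decrease their number. Choose a subword $b\,0^{q-1}c$ of $w$ with $q$
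maximal, and consider $\bfa=\bfa(b,q,c)$. By (\ref{pattern}), the first position
of this subword is resonant. By the maximality of $q$, every resonant position
carries a nonzero letter, and the next nonzero letter comes exactly $q$ places
later.

Some nonzero letter is at a non-resonant position. If $b\ne c$, the letter $c$
is. If $b=c$ and there were none, then $w$ would be, up to rotation, a proper
power of $b\,0^{q-1}$. So Lemma~\ref{key} applies. It gives an element of
$G_\bfa$ that changes $w$, and does so only by replacing nonzero letters with
zeros.
\end{proof}

\begin{lemma}\label{swap}
Any two cycles of $\mcS_m$ are interchanged by an element of $G$ that fixes all
other cycles of period at most $m$.
\end{lemma}
\begin{proof}
If $(n,m)=(2,2)$, there is only one cycle in $\mcS_m$. Otherwise fix $b$, put
$c=b^+$, and let $\bfa=\bfa(c,m-1,b)$. By (\ref{pattern}), a cycle of period at
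most $m$ with a resonant position contains $0^{m-1}b$ or $c\,0^{m-2}b$. It is
therefore $A_b$, or $B_b$, or, when $n=2$, the cycle $1\,0^{m-2}$ of period
$m-1\ge2$.

By Lemma~\ref{key}(a), the group $G_\bfa$ fixes all other cycles of period at
most $m$ that have a nonzero letter. It then also fixes the cycle $0$ and, when
$n=2$, the cycle $1\,0^{m-2}$, since each of these is the only remaining finite
cycle of its period. In the word $B_b=b\,c\,0^{m-2}$ only the second position is
resonant, so by Lemma~\ref{key} some $\tau\in G_\bfa$ takes $B_b$ to $A_b$. Thus
$\tau$ acts on the cycles of period at most $m$ as the transposition
$(A_b\;B_b)$. This proves the lemma for $n=2$.

For $n\ge3$ we have $b\ne c$. At $\bfa(b,1,c)$ the word $A_b$ has no resonant
position, and in $B_b$ only the first position is resonant. Lemma~\ref{key}
gives $\rho\in G$ that fixes $A_b$ and takes $B_b$ to $A_c$. Then
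$\rho\tau\rho^{-1}$ acts as $(A_b\;A_c)$. The transpositions $(A_b\;B_b)$ and
$(A_b\;A_{b^+})$ generate all permutations of $\mcS_m$.
\end{proof}

\section{Inductive argument}\label{sec_ind}

We use the exchange property of algebraic independence: if $T'$ and $S$ are
independent sets and $|T'|<|S|$, then $T'\cup\{C'\}$ is independent for some
$C'\in S\setminus T'$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduction}, we must show that every admissible set $T$ is
independent. We argue by induction on $|T|$. If $T$ contains only fixed points,
apply Lemma~\ref{rank}(a). Otherwise let $C\in T$ have the largest period
$m\ge2$. The group $G$ preserves admissibility and independence, so by
Lemma~\ref{move} we may assume that $C\in\mcS_m$. The set $T'=T\setminus\{C\}$
is admissible, hence independent by the inductive hypothesis, and $|T'|<2n-2$.

We claim that $T'\cup\{C'\}$ is independent for some $C'\in\mcS_m\setminus T'$.
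Outside the exceptional cases, this is the exchange property with $S=\mcS_m$,
which is independent by Lemma~\ref{rank}(b). In an exceptional case with
$\infty\in T'$, use $S=\mcS_2\cup\{\infty\}$ and Lemma~\ref{rank}(c). In an
exceptional case with $\infty\notin T'$, the set $T$ has no fixed points, so
$T\subset\mcS_2$ and $C'=C$ works by Lemma~\ref{rank}(c).

If $C'=C$, we are done. If not, Lemma~\ref{swap} gives an element of $G$ that
interchanges $C$ and $C'$ and fixes every cycle of $T'$. It takes the
independent set $T'\cup\{C'\}$ to $T$, so $T$ is independent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDK}
P.~Blanchard, R.~L.~Devaney and L.~Keen.
\newblock The dynamics of complex polynomials and automorphisms of the shift.
\newblock {\em Invent. Math.}, 104:545--580, 1991.

\bibitem{Bousch}
T.~Bousch.
\newblock {\em Sur quelques probl\`emes de dynamique holomorphe}.
\newblock PhD thesis, Universit\'e de Paris-Sud, Orsay, 1992.

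\bibitem{Epstein}
A.~L.~Epstein.
\newblock Bounded hyperbolic components of quadratic rational maps.
\newblock {\em Ergodic Theory Dynam. Systems}, 20:727--748, 2000.

\bibitem{G15}
I.~Gorbovickis.
\newblock Algebraic independence of multipliers of periodic orbits in the space
of rational maps of the Riemann sphere.
\newblock {\em Mosc. Math. J.}, 15(1):73--87, 2015. arXiv:1401.4713.

\bibitem{G16}
I.~Gorbovickis.
\newblock Algebraic independence of multipliers of periodic orbits in the space
of polynomial maps of one variable.
\newblock {\em Ergodic Theory Dynam. Systems}, 36, 2016. arXiv:1305.0867.

\bibitem{G26}
I.~Gorbovickis.
\newblock Independence of multipliers via degenerations of rational maps.
\newblock arXiv:2609.06200, 2026.

\bibitem{LS}
E.~Lau and D.~Schleicher.
\newblock Internal addresses in the Mandelbrot set and irreducibility of
polynomials.
\newblock Stony Brook IMS Preprint 1994/19.

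\bibitem{McMullen}
C.~McMullen.
\newblock Families of rational maps and iterative root-finding algorithms.
\newblock {\em Ann. of Math. (2)}, 125(3):467--493, 1987.

\bibitem{Milnor_M2}
J.~Milnor.
\newblock Geometry and dynamics of quadratic rational maps.
\newblock {\em Experiment. Math.}, 2(1):37--83, 1993.

\bibitem{Milnor}
J.~Milnor.
\newblock {\em Dynamics in one complex variable}.
\newblock Princeton University Press, third edition, 2006.

\bibitem{Morton}
P.~Morton.
\newblock Galois groups of periodic points.
\newblock {\em J. Algebra}, 201:401--428, 1998.

\bibitem{Zhang}
G.-R.~Zhang.
\newblock Generic reconstruction of rational maps from multipliers of periods
one and two.
\newblock arXiv:2609.07383, 2026.

\end{thebibliography}

\end{document}
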